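\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bn}{\mathbf N}
\newcommand{\bc}{\mathbf C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bvp}{\boldsymbol\varpi}
\newcommand{\bga}{\boldsymbol\gamma}
\newcommand{\bde}{\boldsymbol\delta}
\newcommand{\chl}{\operatorname{ch}_\ell}
\newcommand{\cht}{\operatorname{ch}^-}
\newcommand{\wtl}{\operatorname{wt}_\ell}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\hy}{\hat y}

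\begin{document}

\title{Closed formulae for $q$--characters and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $q$--characters of the irreducible modules in a
Hernandez--Leclerc category have a rational generating series when the
associated cluster algebra is of finite type, and that otherwise even the
generating series of their dimensions is not $D$--finite. For every simple Lie
algebra other than $sl_2$, we prove that no algorithm decides whether a linear
family of Drinfeld polynomials contains a real prime module. The same holds for
irreducible tensor products and for the occurrence of $\ell$--weights.
\end{abstract}

\maketitle

\section*{Introduction}

The irreducible finite--dimensional representations of the quantum loop algebra
of $sl_2$ were described completely in \cite{CP}. There is a list of the prime
modules, a rule which says when a tensor product is irreducible and, as a
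consequence, a closed formula for every $q$--character. Much of the later work
on quantum loop algebras has looked for analogues of these three results for an
arbitrary simple Lie algebra $\g$.

Answers are known for special families. Chari and Moura \cite{CM} wrote the
$q$--characters of the fundamental modules of classical type as sums over
partitions subject to linear inequalities, and Mukhin and Young \cite{MY}
treated the snake modules of types $A$ and $B$. In the simply--laced case any
single $q$--character can be computed by Nakajima's algorithm \cite{N}. The
monoidal categorification of cluster algebras \cite{HL1}, \cite{HL2}, \cite{Q},
\cite{KKOP2} gives a large supply of modules which are prime and real, where
real means that the tensor square is irreducible. The classification of the
prime modules and of the real ones has been studied in \cite{CMY}, \cite{LM},
\cite{EL}, \cite{HKLP}, \cite{LP}, \cite{Sa}. In particular, Sakamoto \cite{Sa}
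has identified the real prime modules with the cluster variables when the
cluster algebra is acyclic.

In this paper we prove that, in a precise sense, none of the three results
extends to any $\g\ne sl_2$. We work in the categories $\cC_N$ of Hernandez and
Leclerc, where the roots of the Drinfeld polynomials lie in a fixed finite set.
An irreducible module is then given by finitely many non--negative integers, the
multiplicities of these roots. Our first theorem determines when the
$q$--characters have a closed form as functions of these integers. If the
cluster algebra of $\cC_N$ is of finite type, their generating series is
rational. In all other cases the generating series of the dimensions is not
$D$--finite. It follows that no multiple sum of products of binomial
coefficients, with a fixed number of indices and with or without signs, gives
the dimensions. For $D_4$ this happens already for the modules whose only
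non--trivial Drinfeld polynomial is at the trivalent node and has two distinct
roots, with ratio $q^4$.

Our second theorem concerns linear families, in which the multiplicities are
affine linear functions of some non--negative integer parameters. We show that
for $\g\ne sl_2$ every Diophantine equation can be encoded in each of the
following questions about such families: is some member real and prime, is some
tensor product irreducible, does some member have a prescribed $\ell$--weight?
All three are therefore undecidable. These theorems do not rule out algorithms
for a single module, or formulae whose number of summation indices grows with
the module. We do not know whether the first question stays undecidable with
``real'' or ``prime'' alone. We neither use nor settle the conjecture of
\cite{HL1} that every real module is a cluster monomial.

The idea is to find the parabola $m=r^2$ in the representation theory. Mutating
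repeatedly at a double arrow gives modules $X_n$ whose $\ell$--highest weights
are linear in $n$. Such sequences are well known \cite{SZ}, and their limits were
used in \cite{EL} to find modules which are not real. We use instead the fact
that the $\ell$--highest weight of $X_n^{\otimes r}$ involves the product $rn$.
For the question on prime modules we attach many double arrows to a single
vertex. In the resulting family a module off the parabolas either factors or is
not real; the last point rests on an inequality of \cite{Sa}.

\section{Preliminaries}

\subl{basic} Let $\bn=\{0,1,2,\dots\}$ and $[a]_+=\max(a,0)$. Let $\g$ be a
complex simple Lie algebra with Cartan matrix $(a_{ij})_{i,j\in I}$, and let
$d_i$ be the minimal positive integers such that $(d_ia_{ij})$ is symmetric. Let
$q\in\bc$ be transcendental. By a module we mean a finite--dimensional module of
type 1 for the quantum loop algebra of $\g$.

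Let $\cP_q$ be the free abelian multiplicative group on the $\ell$--fundamental
weights, and $\cP_q^+$ the monoid which they generate. We write $\bom_{i,p}$,
$p\in\bz$, for the generator denoted $Y_{i,q^p}$ in \cite{FR}, \cite{HL2}. The
irreducible modules $V(\bom)$ are indexed by their $\ell$--highest weights
$\bom\in\cP_q^+$. We denote the set of $\ell$--weights of $V$ by $\wtl(V)$, and
its $q$--character by
$$\chl(V)=\sum_{\bvp}\dim(V_{\bvp})\,\bvp .$$
This is an injective ring homomorphism on the Grothendieck ring \cite{FR}. An
irreducible module $V$ is {\em real} if $V\otimes V$ is irreducible. It is
{\em prime} if it is non--trivial and is not a tensor product of two
non--trivial modules.

\subl{seeds} We refer to \cite{FZ2}, \cite{FZ4} for cluster algebras. A seed
consists of a quiver, whose vertices are mutable or frozen, and a variable $x_u$
for each vertex $u$. Frozen variables are not inverted, and we count them among
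the cluster variables. For a mutable vertex $u$ set
$$\In(u)=\prod_{w\to u}x_w,\qquad \Out(u)=\prod_{u\to w}x_w,\qquad
\hy_u=\Out(u)/\In(u),$$
the products being over arrows. Mutation at $u$ replaces $x_u$ by
$x_u'=x_u^{-1}\In(u)(1+\hy_u)$. A cluster monomial is a monomial in the variables
of one seed.

\subl{HL} Consider the quiver on $I\times\bz$ with arrows
\begin{equation}\label{arrows}
(i,p)\to(j,\,p-d_i+d_j+d_ia_{ij}),\qquad a_{ij}\ne0,
\end{equation}
and fix one of its connected components. For $N\in\bn$, let $Q_N$ be the full
subquiver of this component on the vertices with $-N\le p\le0$. The vertex
$(i,p)$ is frozen if $p-2d_i<-N$. Let $\cP_N$ and $\cP_N^+$ be the group and the
monoid generated by the $\bom_{i,p}$ with $(i,p)\in Q_N$. Let
$\cA_N\subset\bz[\cP_N]$ be the cluster algebra with initial quiver $Q_N$ and
initial variables
$$z_{i,p}=\prod_{l\ge0,\ p+2d_il\le0}\bom_{i,p+2d_il}.$$
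These variables form a basis of $\cP_N$.

Let $\cC_N$ be the category of modules whose composition factors have
$\ell$--highest weights in $\cP_N^+$. Its Grothendieck ring is the polynomial
ring on the fundamental modules which it contains. Hence the $\ell$--weights of
its objects generate a subgroup $\widetilde\cP_N\supset\cP_N$ of finite rank.
Let $\cht(V)$ be the sum of those terms of $\chl(V)$ which lie in $\cP_N$. The
following is proved in \cite{HL2} and \cite{KKOP2}; see also \cite{Q}.

\begin{thm}
The map $\cht$ is an isomorphism from the Grothendieck ring of $\cC_N$ onto
$\cA_N$. Every cluster monomial is the class of a real irreducible module.
\hfill\qedsymbol
\end{thm}

We identify cluster monomials with these modules. Cluster variables are
irreducible elements of the factorial ring $\cA_N$ \cite{GLS}. So a cluster
monomial determines its factors, and it is a prime module if and only if it is a
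cluster variable.

\subl{degree} The elements $\hy_u$ of the initial seed are inverses of distinct
$\ell$--simple roots \cite{HL2}. They are multiplicatively independent, and this
property is preserved by mutation. The next result goes back to \cite{Q} and
\cite{KK}; see \cite{Ca}, \cite{Sa} for the categories considered here.

\begin{thm}
Let $V\in\cC_N$ be irreducible. In every seed we have $\cht(V)=x^gF(\hy)$, where
$x^g$ is a Laurent monomial, called the degree of $V$, and $F$ is a polynomial
with coefficients in $\bn$ and constant term $1$. In the initial seed the degree
is the $\ell$--highest weight. The degree after mutation at $u$ is obtained from
$x^g$ by substituting
$$x_u\mapsto \In(u)/x_u'\ \text{ if } g_u\le0,\qquad
x_u\mapsto \Out(u)/x_u'\ \text{ if } g_u\ge0.$$
\hfill\qedsymbol
\end{thm}

Thus the degree in a given seed and the $\ell$--highest weight determine each
other, through a piecewise linear bijection with finitely many pieces and
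integer coefficients.

\subl{real} We need two properties of $F$. The second is the diagonal case of an
inequality of Sakamoto \cite{Sa}; we include its short derivation.

\begin{lem} Keep the notation of Theorem \ref{degree}, and suppose that
$\hy^\beta$ occurs in $F$.
\begin{enumerate}
\item[(i)] Let $u$ be mutable with $\beta_u=0$, and suppose that $x_u$ has
exponent $-c<0$ in $x^g\hy^\beta$. Then $\hy^\beta\hy_u^{c'}$ occurs in $F$ for
some $c'\ge c$.
\item[(ii)] If $V$ is real, then $\sum_u\beta_ug_u\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\cht(V)$ is a Laurent polynomial in the seed mutated at $u$, its
coefficient of $x_u^{-c}$ is divisible by $(1+\hy_u)^c$. The same is then true of
the sum of the terms in the coset $x^g\hy^\beta\hy_u^{\bz}$. This sum is
$x^g\hy^\beta f(\hy_u)$ for a polynomial $f$ with $f(0)\ne0$. Hence $\deg f\ge c$,
which proves (i).

For (ii) we use the integer $\Lambda(V,W)$ attached in \cite{KKOP1} to two
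irreducible modules. It satisfies $\Lambda(V,V)=0$ if $V$ is real, and
$$\Lambda(V,W'')\le\Lambda(V,W)+\Lambda(V,W')$$
if $W''$ is a composition factor of $W\otimes W'$; the same inequality holds in
the first argument. On the monomials of a seed, $\Lambda$ is the restriction of a
skew--symmetric bilinear form on Laurent monomials. After interchanging its
arguments if necessary, we have
$$\Lambda(x_w,\hy_u)=2\delta_{wu},\qquad \Lambda(V,x^h)=\Lambda(x^g,x^h)$$
for all cluster monomials $x^h$ of the seed; see \cite{KKOP2}, \cite{KK},
\cite{Ca}. If all entries of $h$ are large, then $x^h\cht(V)$ is a sum of cluster
monomials, so $x^{h+g}\hy^\beta$ is a composition factor of $x^h\otimes V$.
Therefore
$$2\sum_u\beta_ug_u=\Lambda(V,x^{h+g}\hy^\beta)-\Lambda(V,x^h)\le\Lambda(V,V)=0.$$
\end{proof}

\subl{far} Fix $N$, let $L$ be a sufficiently large multiple of $2\max_i d_i$,
and let $\tau$ be the shift $\bom_{i,p}\mapsto\bom_{i,p-L}$. Then the product of
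the groups $\tau^j\widetilde\cP_N$, $j\in\bn$, is direct. Moreover,
\begin{equation}\label{apart}
V\Big(\prod_{j=0}^{l}\tau^j\bom^{(j)}\Big)\cong
\bigotimes_{j=0}^lV(\tau^j\bom^{(j)})\qquad\text{for all }
\bom^{(0)},\dots,\bom^{(l)}\in\cP_N^+ .
\end{equation}
This is the standard fact that a tensor product of irreducible modules is
irreducible when the ratios of the roots of their Drinfeld polynomials avoid a
finite set depending only on $\g$, \cite{C}, \cite{K}.

\subl{logic} A subset of a free abelian group of finite rank is {\em linear} if,
in additive notation, it has the form $a_0+\bn a_1+\dots+\bn a_l$. It is
{\em semilinear} if it is a finite union of linear sets. By \cite{GS}, the
semilinear sets are exactly those which can be defined from integral linear
inequalities using Boolean operations and quantifiers over the integers, and one
can pass effectively between the two descriptions. The set of squares is not
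semilinear.

We use the negative solution of Hilbert's tenth problem \cite{M} in the following
form.

\begin{thm}
There exists $k\ge1$ with the following property. For every recursively
enumerable set $S\subset\bn$ and every $r_0\in\bn$, there is a semilinear set
$\Xi\subset\bn\times\bn^k\times\bn^k$ such that
$$s\in S\iff (s;r_1,\dots,r_k;r_1^2,\dots,r_k^2)\in\Xi\ \text{ for some }
r_1,\dots,r_k\ge r_0.$$
\hfill\qedsymbol
\end{thm}

To obtain this form, start with a universal Diophantine equation and break it up
into additions and multiplications. Replace the multiplications by squarings,
using $2ab=(a+b)^2-a^2-b^2$, and observe that $a^2$ is an affine linear function
of $a+r_0$ and $(a+r_0)^2$.

\subl{Dfin} A power series in $t=(t_1,\dots,t_l)$ is {\em $D$--finite} if its
partial derivatives of all orders span a finite--dimensional space over $\bc(t)$.
Rational series are $D$--finite, and so is the coefficientwise product of two
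$D$--finite series \cite{Li}.

The series $\sum f(a)t^a$ is also $D$--finite when $f$ is a finite linear
combination of functions
\begin{equation}\label{multisum}
a\mapsto\sum_{b\in\bn^e,\ (a,b)\in\Pi}T(a,b),
\end{equation}
see \cite{Li}, \cite{WZ}. Here $\Pi$ is a rational polyhedron such that each sum
is finite, and $T$ is a product of factors $c^{\lambda(a,b)}$ and
$(\lambda(a,b)!)^{\pm1}$, with $c\in\bc^\times$ and with $\lambda$ integral
affine forms which are non--negative on $\Pi$.

\section{The Main Theorems}

\subl{A} Identify $\cP_N^+$ with $\bn^l$, where $l$ is the number of vertices of
$Q_N$, and let $t^{\bom}$ be the monomial in $t_1,\dots,t_l$ corresponding to
$\bom$.

\begin{thm}
For any $\g$ and $N$, the following are equivalent.
\begin{enumerate}
\item[(i)] The algebra $\cA_N$ has finitely many cluster variables.
\item[(ii)] The series $\sum_{\bom\in\cP_N^+}\chl(V(\bom))\,t^{\bom}$ is a
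quotient of two polynomials in $t$ over $\bz[\cP_q]$, the denominator having
constant term $1$.
\item[(iii)] The series $\sum_{\bom\in\cP_N^+}\dim V(\bom)\,t^{\bom}$ is
$D$--finite.
\item[(iv)] The set of $(\bom,\bvp)\in\cP_N^+\times\widetilde\cP_N$ with
$\bvp\in\wtl(V(\bom))$ is semilinear.
\item[(v)] The set of $(\bom,\bom')\in\cP_N^+\times\cP_N^+$ with
$V(\bom)\otimes V(\bom')$ irreducible is semilinear.
\end{enumerate}
These conditions hold for all $N$ if $\g=sl_2$, and fail for all large $N$
otherwise.
\end{thm}

In particular, when (i) fails, $\dim V(\bom)$ is not a finite linear combination
of sums of the form \eqref{multisum}.

\subl{B} The failure of (iv) and (v) can be made much stronger, and it extends
to the classification of real prime modules.

\begin{thm}
Let $\g\ne sl_2$ and let $N$ be sufficiently large. Let $\mathcal Z$ be any one of
the sets
\begin{enumerate}
\item[(i)] $\{\bom\in\cP_N^+: V(\bom)\text{ is real and prime}\}$,
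\item[(ii)] $\{(\bom,\bom')\in\cP_N^+\times\cP_N^+: V(\bom)\otimes V(\bom')
\text{ is irreducible}\}$,
\item[(iii)] $\{(\bom,\bvp)\in\cP_N^+\times\cP_N:\bvp\in\wtl(V(\bom))\}$,
\end{enumerate}
and let $\mathcal M$ be the ambient monoid $\cP_N^+$, $\cP_N^+\times\cP_N^+$ or
$\cP_N^+\times\cP_N$. For every recursively enumerable set $S\subset\bn$ there is
a semilinear set $\Omega\subset\bn\times\mathcal M$ such that
$$s\in S\iff (s,z)\in\Omega\ \text{ for some }z\in\mathcal Z .$$
\end{thm}

\begin{cor}
For such $\g$ and $N$, no algorithm decides, given
$\bom^{(0)},\dots,\bom^{(e)}\in\cP_N^+$, whether one of the modules
$$V\big(\bom^{(0)}(\bom^{(1)})^{a_1}\cdots(\bom^{(e)})^{a_e}\big),\qquad
a_1,\dots,a_e\in\bn,$$
is real and prime. Similarly, no algorithm decides whether a given linear set
meets the set in (ii), or whether it meets the set in (iii).
\end{cor}

\begin{proof}
Take $S$ to be non--recursive. Given $s$, the fibre of $\Omega$ over $s$ can be
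written effectively as a finite union of linear sets. An algorithm as in the
statement would therefore decide whether $s\in S$.
\end{proof}

The equivalences in Theorem \ref{A} are proved in Sections 3 and 4. Its last
assertion and Theorem \ref{B} are proved in Section 5.

\section{The Case of Finite Type}

\subl{fin} Assume that $\cA_N$ has finitely many cluster variables. The
following lemma is well known.

\begin{lem} Every irreducible module $V\in\cC_N$ is a cluster monomial.\end{lem}

\begin{proof}
In finite type the $g$--vector fan is complete \cite{R}. Hence there is a seed in
which the degree $x^g$ of $V$ satisfies $g_u\ge0$ for all mutable $u$. The same
inequality holds for frozen $u$, since the elements of $\cA_N$ are polynomial in
the frozen variables \cite{FZ2}. So $x^g$ is a cluster monomial. It has the same
degree as $V$, and is therefore isomorphic to $V$.
\end{proof}

\subsection{} Write $\bom(x)$ for the $\ell$--highest weight of a cluster
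variable $x$. Since a cluster monomial determines its factors, we get
$$\sum_{\bom\in\cP_N^+}\chl(V(\bom))\,t^{\bom}=\sum_C\ \prod_{x\in C}
\frac{\chl(x)\,t^{\bom(x)}}{1-\chl(x)\,t^{\bom(x)}},$$
where $C$ runs over the finitely many sets of cluster variables which are
contained in a cluster. This proves Theorem \ref{A}(ii). For any $N$, (ii)
implies (iii) by sending all $\ell$--weights to $1$.

The set in (iv) is the union, over all clusters, of the monoid generated by the
pairs $(\bom(x),\bvp)$ with $x$ in the cluster and $\bvp\in\wtl(x)$. By the lemma
and unique factorization, $V\otimes V'$ is irreducible exactly when $V$ and $V'$
are monomials in the same cluster. So the set in (v) is also a finite union of
finitely generated monoids. Thus (i) implies (ii)--(v).

\section{The Case of Infinite Type}

\subl{kron} Assume that $\cA_N$ has infinitely many cluster variables. By
\cite{FZ2}, some seed has a multiple arrow between two mutable vertices. Since
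$Q_N$ has no multiple arrows, the first one to appear along a sequence of
mutations is a double arrow.

Let $\Sigma_0$ be any seed with a double arrow $x_1\rightrightarrows x_0$ between
mutable vertices; we name these two vertices by their variables. Mutating at
$x_0,x_1,x_2,\dots$ in turn, we get seeds $\Sigma_n$ containing
$x_{n+1}\rightrightarrows x_n$. For any other vertex $u$, there are integers
$y_n(u)$ such that $\Sigma_n$ has $y_{n+1}(u)$ arrows $x_n\to u$ and $y_n(u)$
arrows $u\to x_{n+1}$, negative numbers standing for reversed arrows. The
mutation rules give, for $n\ge1$,
\begin{gather}
y_{n-1}(u)+y_{n+1}(u)=2[y_n(u)]_+,\label{yrec}\\
x_{n-1}x_{n+1}=x_n^2\prod_ux_u^{[-y_n(u)]_+}+\prod_ux_u^{[y_n(u)]_+}.\label{xrec}
\end{gather}
For $r\ge1$ and $m\ge0$ set
$$x_{[n]}(r,m)=x_n^{(n+1)r-m}\,x_{n+1}^{m-nr}.$$

\begin{lem}
There exists $n_0$ such that $y_n(u)\ge0$ for all $u$ and all $n\ge n_0$. Let
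$n_0\le n\le m/r$, and let $z$ be a Laurent monomial in the variables $x_u$ at
the other vertices. Then an irreducible module has degree $z\,x_{[n_0]}(r,m)$ in
$\Sigma_{n_0}$ if and only if it has degree $z\,x_{[n]}(r,m)$ in $\Sigma_n$.
\end{lem}

\begin{proof}
By \eqref{yrec} the sequence $y_n(u)$ is convex, so its negative terms are
consecutive. There are at most two of them, because $y_n(u)<0$ implies
$y_{n-1}(u)+y_{n+1}(u)=0$. This gives $n_0$.

If $n\ge n_0$, then $\In(x_n)=x_{n+1}^2$ in $\Sigma_n$. If also $n+1\le m/r$, the
exponent of $x_n$ in $x_{[n]}(r,m)$ is non--positive. The substitution of Theorem
\ref{degree} is then $x_n\mapsto x_{n+1}^2/x_{n+2}$, and it takes $x_{[n]}(r,m)$ to
$x_{[n+1]}(r,m)$. The lemma follows since the change of degrees is a bijection.
\end{proof}

\subl{family} Given homomorphisms $\phi,\psi:\cP_N\to\bz$, an integer $c$ and a
non--zero $V\in\cC_N$, set
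$$h_c(V)=\max\{\phi(\bvp)+c\,\psi(\bvp):\bvp\in\wtl(V)\cap\cP_N\}.$$
Since $\cht$ is multiplicative and has non--negative coefficients, we have
$h_c(V\otimes V')=h_c(V)+h_c(V')$.

\begin{prop}
There exist multiplicatively independent elements $\bga,\bde\in\cP_N^+$ and
homomorphisms $\phi,\psi$ such that the modules
$$V(r,m)=V(\bga^r\bde^m),\qquad X_n=V(1,n),\qquad r\ge1,\ \ m,n\ge0,$$
have the following properties.
\begin{enumerate}
\item[(i)] If $nr\le m\le(n+1)r$, then
$V(r,m)\cong X_n^{\otimes((n+1)r-m)}\otimes X_{n+1}^{\otimes(m-nr)}$.
\item[(ii)] The numbers $\rho_n=\dim X_{n+1}/\dim X_n$ are strictly increasing.
\item[(iii)] For all $c\in\bn$ we have $h_c(V(r,m))=|m-rc|-r$.
\end{enumerate}
\end{prop}

\begin{proof}
For $n\ge n_0$ the degree of $x_n$ in $\Sigma_{n_0}$ is $x_{[n_0]}(1,n)$, by Lemma
\ref{kron}. Its exponents are affine linear in $n$. The $\ell$--highest weight is
a piecewise linear function of the degree, so it too is affine linear in $n$ for
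$n$ large.

Any cluster freely generates the semifield of subtraction--free rational
functions in the $z_{i,p}$. For $c\ge1$, let $\pi_c$ be the homomorphism from this
semifield to $(\bz,\max,+)$ which is given on $\Sigma_0$ by
$$\pi_c(x_0)=c-1,\qquad \pi_c(x_1)=c-2,\qquad \pi_c(x_u)=0\ \text{ for the other
vertices }u.$$
By \eqref{xrec} we have $\pi_c(x_{n-1})+\pi_c(x_{n+1})=2[\pi_c(x_n)]_+$, and induction
on $n$ gives
\begin{equation}\label{abs}
\pi_c(x_n)=|n-c|-1 .
\end{equation}
Each $\pi_c(z_{i,p})$ is a piecewise linear function of $c$ with finitely many
pieces and integer coefficients, so it is affine linear for $c$ large. Further,
$x_n$ is a Laurent polynomial in the $z_{i,p}$ with positive coefficients, so
$\pi_c(x_n)$ is the maximum of $\pi_c$ on $\wtl(x_n)\cap\cP_N$.

Hence for a large $n_1$ there are $\bga,\bde\in\cP_N$ and $\phi,\psi$ such that
$x_{n_1+n}=V(\bga\bde^n)$ for all $n\in\bn$, and $\pi_{n_1+c}=\phi+c\psi$ on $\cP_N$
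for all $c\in\bn$. Since every $\bga\bde^n$ lies in $\cP_N^+$, so do $\bga$ and
$\bde$. The modules $X_n$ and $X_{n+1}$ belong to the same cluster, so the tensor
product in (i) is irreducible, and its $\ell$--highest weight is $\bga^r\bde^m$.
This proves (i). Distinct monomials in $X_0$ and $X_1$ are not isomorphic, so
$\bga$ and $\bde$ are independent. Taking dimensions in \eqref{xrec} gives (ii).
Finally, \eqref{abs} is (iii) for $r=1$. The general case follows from (i),
because the integers $n-c$ and $n+1-c$ never have opposite signs.
\end{proof}

\subl{notD} We first consider dimensions. The counting argument in the next proof
is the usual one for $D$--finite series \cite{Li}.

\begin{prop}
The series $\sum_{\bom\in\cP_N^+}\dim V(\bom)\,t^{\bom}$ is not $D$--finite.
\end{prop}

\begin{proof}
Suppose that it is. Set $\xi=t^{\bga}$, $\eta=t^{\bde}$ and $f(r,m)=\dim V(r,m)$.
Taking the coefficientwise product with $\xi/((1-\xi)(1-\eta))$, we see that
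$$G=\sum_{r\ge1,\,m\ge0}f(r,m)\,\xi^r\eta^m$$
is $D$--finite in $t$. The operators $\theta_1=\xi\partial_\xi$ and
$\theta_2=\eta\partial_\eta$ are restrictions of linear combinations of the
$t_j\partial_{t_j}$, so the series $\theta_1^a\theta_2^bG$ span a
finite--dimensional space over $\bc(t)$. A linear relation among them over
$\bc[t]$ splits according to the cosets of the group generated by $\xi$ and
$\eta$. Hence their span over $\bc(\xi,\eta)$ is also finite--dimensional.

Choose a basis $G=G_1,\dots,G_e$ of this span, and let $\Delta\in\bc[\xi,\eta]$ be a
common denominator for the coordinates of all the $\theta_1G_j$ and
$\theta_2G_j$. If $a+b+j\le M$, the coordinates of
$\Delta^M\eta^j\theta_1^a\theta_2^bG$ are polynomials of degree $O(M)$. These
elements therefore lie in a complex vector space of dimension $O(M^2)$, while
there are $\binom{M+3}3$ triples $(a,b,j)$. For $M$ large we obtain polynomials
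$P_0,\dots,P_M$, not all zero, with $\sum_j\eta^jP_j(\theta_1,\theta_2)G=0$. That is,
$$\sum_{j=0}^MP_j(r,m-j)\,f(r,m-j)=0,\qquad r\ge1,\ \ m\ge M .$$

Fix $n$, and let $nr+M\le m\le(n+1)r$. Proposition \ref{family}(i) gives
$f(r,m-j)=f(r,m)\rho_n^{-j}$ for $0\le j\le M$, and so
$$\sum_{j=0}^MP_j(r,m-j)\,\rho_n^{-j}=0 .$$
These pairs $(r,m)$ are Zariski dense in $\bc^2$, so this is an identity of
polynomials in $r$ and $m$. It holds for infinitely many distinct numbers
$\rho_n$, by Proposition \ref{family}(ii). Hence all the $P_j$ are zero, which is
a contradiction.
\end{proof}

\subl{tensor}
\begin{prop}
The module $V(r,m)\otimes X_n$ is irreducible if and only if $|m-rn|\le r$. In
particular, $m=r^2$ if and only if both $V(r,m)\otimes X_{r-1}$ and
$V(r,m)\otimes X_{r+1}$ are irreducible.
\end{prop}

\begin{proof}
If $|m-rn|\le r$, the class of the tensor product is a monomial in $X_{n-1},X_n$
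or in $X_n,X_{n+1}$, so it is irreducible by Proposition \ref{family}(i).
Conversely, if it is irreducible then it is isomorphic to $V(r+1,m+n)$, and
Proposition \ref{family}(iii) gives
$$|m-rc|+|n-c|=|(m-rc)+(n-c)|,\qquad c\in\bn .$$
This is false for $c=n+1$ if $m>r(n+1)$, and for $c=n-1$ if $m<r(n-1)$.
\end{proof}

\subl{weights}
\begin{prop}
Let $m\ge r\ge3$. Then $m=r^2$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $V(r,m+r-1)$ has an $\ell$--weight in $\cP_N$ on which
$(\phi,\psi)=(m-2r-1,\ 2-r)$,
\item[(b)] $V(r,m-r+1)$ has an $\ell$--weight in $\cP_N$ on which
$(\phi,\psi)=(2r-m-1,\ r-2)$.
\end{enumerate}
\end{prop}

\begin{proof}
If (a) holds, Proposition \ref{family}(iii) with $c=r+1$ gives
$$(m-r^2-1)+2-r\le|m-r^2-1|-r,$$
and hence $m\le r^2$. If (b) holds, then taking $c=r-1$ gives
$$(r^2-m-1)+2-r\le|r^2-m-1|-r,$$
and hence $m\ge r^2$.

For the converse, let $n\ge2$, and choose $\bvp_n^\pm\in\wtl(X_n)\cap\cP_N$ at which
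the maximum $h_{n\pm1}(X_n)=0$ is attained. Since $h_n(X_n)=-1$ and
$h_{n\pm2}(X_n)=1$, we must have
$$(\phi,\psi)(\bvp_n^-)=(n-1,-1),\qquad(\phi,\psi)(\bvp_n^+)=(-n-1,1).$$
If $m=r^2$, then
$$V(r,m+r-1)\cong X_r\otimes X_{r+1}^{\otimes(r-1)},\qquad
V(r,m-r+1)\cong X_{r-1}^{\otimes(r-1)}\otimes X_r .$$
The $\ell$--weights $\bvp_r^+(\bvp_{r+1}^-)^{r-1}$ and $(\bvp_{r-1}^+)^{r-1}\bvp_r^-$
satisfy (a) and (b) respectively.
\end{proof}

If the set in Theorem \ref{A}(iv) or (v) were semilinear, the last two
propositions would show that the set of squares is semilinear. Together with
Proposition \ref{notD} and Section 3, this proves the equivalence of (i)--(v).

\subsection{} We illustrate this for $D_4$, with trivalent node $2$. Take $N=4$ and
the component containing $(2,0)$. Mutate at the three vertices $(j,-1)$, $j\ne2$,
and let $P$ be the product of the three new variables, each of which has dimension
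$168$. Then mutate at $(2,-2)$ and call the new variable $x_1$. With
$x_0=z_{2,0}$ we have $x_1\rightrightarrows x_0$, and \eqref{xrec} becomes
$$x_{n-1}x_{n+1}=x_n^2+P\,z_{2,-4}^{\,n-1},\qquad n\ge1.$$
Comparing highest weights gives $x_n=V(\bom_{2,0}^{n+1}\bom_{2,-4}^n)$. The
dimensions $\lambda_n$ of these modules satisfy
$$\lambda_0=29,\qquad\lambda_1=20174,\qquad\lambda_{n+1}=707\lambda_n-2254\lambda_{n-1}.$$
The proof of Proposition \ref{notD} shows that
$\sum_{a,b}\dim V(\bom_{2,0}^a\bom_{2,-4}^b)\,t_1^at_2^b$ is not $D$--finite.

\section{The Case of Real Prime Modules}

\subl{minor} Call a quiver a {\em minor} of $Q$ if it is obtained from the mutable
part of $Q$ by mutations and deletions of vertices. Deleting a vertex commutes
with mutation at the other vertices. So a minor of $Q_N$ is a full subquiver, on
mutable vertices, of some seed of $\cA_N$.

Any two orientations of a tree are related by mutations at sinks and sources
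\cite{BGP}. Contracting an edge of a tree also gives a minor. Indeed, orient the
tree so that this edge is the only arrow ending at its endpoint $w$, mutate at $w$
and delete $w$.

Let $K_k$ be the quiver with vertices $v,a_1,b_1,\dots,a_k,b_k$ and arrows
$$b_j\rightrightarrows a_j,\qquad b_j\to v,\qquad 1\le j\le k.$$

\begin{prop}
Let $\g\ne sl_2$ and $k\ge1$. Then $K_k$ is a minor of $Q_N$ for all large $N$.
\end{prop}

\begin{proof}
Let $R$ be the quiver on $\bz$ with arrows $l+1\to l$ and $l\to l+2$. We first show
that each finite interval of $R$ is a minor of $Q_N$ for $N$ large. Choose adjacent
nodes $i,j\in I$ with $d_i\le d_j$. By \eqref{arrows}, the arrows among the vertices
over $i$ and $j$ are
\begin{gather*}
(i,p)\to(i,p+2d_i),\qquad (j,p)\to(j,p+2d_j),\\
(i,p)\to(j,p-d_i),\qquad (j,p)\to(i,p+d_i-2d_j).
\end{gather*}
Fix a vertex $(i,p_0)$ of our component, and keep only the vertices
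$(i,p_0+2d_il)$ and $(j,p_0-d_i+2d_jl)$, $l\in\bz$. Label $(i,p_0+2d_jl)$ by $2l$ and
$(j,p_0-d_i+2d_jl)$ by $2l-1$. Each unlabelled vertex has one incoming and one
outgoing arrow. Mutating at these vertices and deleting them, one at a time,
leaves $R$. A given finite interval lies in the mutable part of $Q_N$ if we take
first $-p_0$ and then $N$ large.

We now work in $R$ and repeat every operation with period $16$. Mutate at $0$ and
$6$, and delete $3$, $9$ and $12$. The arrows are then the translates of
\begin{gather*}
-2\to-3\to-1\to0\to1,\qquad 0\to-2\to2\to0,\qquad 2\to4,\\
6\to4\to8\to6,\qquad 5\to6\to7,\qquad 8\to10\leftarrow11\to13 .
\end{gather*}
Mutate at $2$, then at $4$, and delete $4$. What remains is the tree formed by the
translates of
\begin{gather*}
-3\leftarrow-2\to8\to10\leftarrow11\to13,\\
-3\to-1\to0\to1,\qquad 0\to2\leftarrow6,\qquad 5\to6\to7 .
\end{gather*}
Keep $k$ periods. Contract the path formed by the translates of the first line to
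a single vertex $v$, and in each period contract $0,2,6$ to a single vertex $w$.
The neighbours of $w$ are $b=-1$, $a=1$, $5$ and $7$, and $b$ is joined to $v$.
Orient the tree so that, in each period,
$$b\to v,\qquad a\to w,\qquad b\to w,\qquad w\to5,\qquad w\to7.$$
Mutate at $w$ and delete it; this gives an arrow from each of $a,b$ to each of
$5,7$. Mutate at the source $a$. Finally mutate at $5$ and $7$ and delete them.
This leaves $b\rightrightarrows a$ and $b\to v$.
\end{proof}

Since $K_1$ has a double arrow, $\cA_N$ is of infinite type for $\g\ne sl_2$ and $N$
large. For $sl_2$ the quiver $Q_N$ is a path, and $\cA_N$ is of finite type. This
completes the proof of Theorem \ref{A}.

\subl{prime} Fix a seed of $\cA_N$ which contains $K_k$ as a full subquiver on mutable
vertices. Apply the construction of Section \ref{kron} to each of the $k$ double
arrows. This gives variables $x_{j,n}$, $1\le j\le k$, $n\in\bn$, where $x_{j,0}$ sits
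at $a_j$ and $x_{j,1}$ at $b_j$. No arrow joins two of the pairs $\{a_j,b_j\}$. Hence
the mutations in different pairs commute, and those in one pair do not change the
arrows which meet another pair. For $\mathbf n=(n_1,\dots,n_k)$, let
$\Sigma_{\mathbf n}$ be the resulting seed containing all the $x_{j,n_j}$ and
$x_{j,n_j+1}$.

For each pair we have $y_0(v)=-1$ and $y_1(v)=0$, so $y_n(v)=n-1$ by \eqref{yrec}.
Choose $n_0\ge3$ such that Lemma \ref{kron} holds for all $k$ pairs. If $n\ge n_0$,
the only arrows ending at $x_{j,n}$ when we mutate there start at $x_{j,n+1}$. So
this mutation does not change the arrows between vertices outside the pairs. It
follows that there is a monomial $P$, in the variables outside $K_k$, such that
\begin{equation}\label{Inv}
\In(v)=P\prod_{j=1}^kx_{j,n_j}^{\,n_j}\qquad\text{in }\Sigma_{\mathbf n},
\text{ whenever all }n_j\ge n_0 .
\end{equation}

Let $\mathbf r,\mathbf m\in\bn^k$ satisfy $r_j\ge1$ and $m_j\ge n_0r_j$ for all $j$, and
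set
$$D(\mathbf r,\mathbf m)=x_v^{-1}P\prod_{j=1}^k
x_{j,n_0}^{(n_0+1)r_j-m_j}\,x_{j,n_0+1}^{m_j-n_0r_j}.$$
The exponents of this Laurent monomial are affine linear in $(\mathbf r,\mathbf m)$.

\begin{prop}
There is a real prime module in $\cC_N$ of degree $D(\mathbf r,\mathbf m)$ in the seed
$\Sigma_{(n_0,\dots,n_0)}$ if and only if $m_j=r_j^2$ for all $j$.
\end{prop}

\begin{proof}
Let $n_j\ge n_0$ be the integer part of $m_j/r_j$, and set
$$e_j=(n_j+1)r_j-m_j\ge1,\qquad f_j=m_j-n_jr_j\ge0.$$
Since $e_j+f_j=r_j$, we have $m_j=r_j^2$ if and only if $e_j=n_j$ and $f_j=0$. By Lemma
\ref{kron}, an irreducible module $V$ has the required degree if and only if its
degree in $\Sigma_{\mathbf n}$ is
$$x^g=x_v^{-1}P\prod_jx_{j,n_j}^{e_j}\,x_{j,n_j+1}^{f_j}.$$

Assume first that $e_j\ge n_j$ for all $j$. Let $x_v'=x_v^{-1}\In(v)(1+\hy_v)$ be the
variable obtained by mutating $\Sigma_{\mathbf n}$ at $v$. By \eqref{Inv}, the cluster
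monomial
$$x_v'\prod_jx_{j,n_j}^{e_j-n_j}\,x_{j,n_j+1}^{f_j}$$
has degree $x^g$, so it is the unique irreducible module of that degree. It is real,
and it is prime exactly when $e_j=n_j$ and $f_j=0$ for all $j$.

It remains to show that if $e_j<n_j$ for some $j$, then an irreducible module $V$ of
degree $x^g$ is not real. Write $e=e_j$, $n=n_j$, and let $u$ be the vertex of
$x_{j,n}$. Let $\cht(V)=x^gF(\hy)$. Since $g_v=-1$, Lemma \ref{real}(i) shows that
$\hy_v^c$ occurs in $F$ for some $c\ge1$. By \eqref{Inv}, the exponent of $x_u$ in
$x^g\hy_v^c$ is $e-cn<0$. Applying the lemma again, we find that $\hy_v^c\hy_u^{c'}$
occurs in $F$ for some $c'\ge cn-e$. Since $1\le e\le n-1$ and $n\ge3$,
$$cg_v+c'g_u=c'e-c\ \ge\ c(en-1)-e^2\ \ge\ e(n-e)-1\ \ge\ n-2\ >\ 0 .$$
Hence $V$ is not real, by Lemma \ref{real}(ii).
\end{proof}

\subsection{} {\it Proof of Theorem \ref{B}.} Let $k$ be as in Theorem \ref{logic}, and
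choose $N_0$ such that $K_k$ is a minor of $Q_{N_0}$. Then Sections 4 and \ref{prime}
apply to $\cC_{N_0}$. Let $L$ and $\tau$ be as in Section \ref{far} for $N_0$, and let
$N\ge N_0+2kL$. None of these choices depends on $S$.

Given $S$, let $\Xi$ be as in Theorem \ref{logic}, with $r_0$ equal to the integer
$n_0\ge3$ of Section \ref{prime}. We may discard from $\Xi$ the points
$(s;\mathbf r;\mathbf m)$ which do not satisfy $r_j\ge n_0$ and $m_j\ge n_0r_j$ for all
$j$. Then $s\in S$ if and only if $\Xi$ contains a point $(s;\mathbf r;\mathbf m)$ with
$m_j=r_j^2$ for all $j$.

For (i), let $\Omega$ be the set of $(s,\bom)\in\bn\times\cP_{N_0}^+$ such that $V(\bom)$
has degree $D(\mathbf r,\mathbf m)$ in $\Sigma_{(n_0,\dots,n_0)}$ for some
$(s;\mathbf r;\mathbf m)\in\Xi$. It is semilinear, because the degree is a piecewise
linear function of $\bom$. It has the required property by Proposition \ref{prime}.

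For (ii), let $\Omega$ consist of the triples $(s,\bom,\bom')$ with
$$\bom=\prod_{j=1}^k\tau^{2j-2}(\bga^{r_j}\bde^{m_j})\,\tau^{2j-1}(\bga^{r_j}\bde^{m_j}),
\qquad
\bom'=\prod_{j=1}^k\tau^{2j-2}(\bga\bde^{r_j-1})\,\tau^{2j-1}(\bga\bde^{r_j+1}),$$
where $(s;\mathbf r;\mathbf m)\in\Xi$. This set is semilinear. By \eqref{apart} and the
commutativity of the Grothendieck ring, $V(\bom)\otimes V(\bom')$ is irreducible if and
only if all the modules $V(r_j,m_j)\otimes X_{r_j\pm1}$ are irreducible. By Proposition
\ref{tensor} this means that $m_j=r_j^2$ for all $j$.

For (iii), let $\Omega$ consist of the triples $(s,\bom,\bvp)$ with
$$\bom=\prod_{j=1}^k\tau^{2j-2}(\bga^{r_j}\bde^{m_j+r_j-1})\,
\tau^{2j-1}(\bga^{r_j}\bde^{m_j-r_j+1}),\qquad
\bvp=\prod_{j=1}^k\tau^{2j-2}(\bvp_j)\,\tau^{2j-1}(\bvp_j'),$$
where $(s;\mathbf r;\mathbf m)\in\Xi$, and $\bvp_j,\bvp_j'$ are any elements of $\cP_{N_0}$
such that
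$$(\phi,\psi)(\bvp_j)=(m_j-2r_j-1,\ 2-r_j),\qquad
(\phi,\psi)(\bvp_j')=(2r_j-m_j-1,\ r_j-2).$$
This set is semilinear as well. By Section \ref{far}, $\bvp$ is an $\ell$--weight of
$V(\bom)$ if and only if, for all $j$,
$$\bvp_j\in\wtl(V(r_j,m_j+r_j-1))\qquad\text{and}\qquad
\bvp_j'\in\wtl(V(r_j,m_j-r_j+1)).$$
By Proposition \ref{weights}, such $\bvp_j$ and $\bvp_j'$ exist if and only if
$m_j=r_j^2$ for all $j$. This completes the proof.\hfill\qedsymbol

\begin{thebibliography}{99}

\bibitem{BGP} I.~N.~Bernstein, I.~M.~Gelfand and V.~A.~Ponomarev, {\em Coxeter
functors and Gabriel's theorem}, Russian Math. Surveys {\bf 28} (1973), 17--32.

\bibitem{Ca} P.~Cao, {\em $F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem{C} V.~Chari, {\em Braid group actions and tensor products}, Internat.
Math. Res. Notices (2002), no.~7, 357--382.

\bibitem{CM} V.~Chari and A.~Moura, {\em Characters of fundamental
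representations of quantum affine algebras}, Acta Appl. Math. {\bf 90} (2006),
43--63.

\bibitem{CMY} V.~Chari, A.~Moura and C.~Young, {\em Prime representations from a
homological perspective}, Math. Z. {\bf 274} (2013), 613--645.

\bibitem{CP} V.~Chari and A.~Pressley, {\em Quantum affine algebras}, Comm. Math.
Phys. {\bf 142} (1991), 261--283.

\bibitem{EL} N.~Early and J.-R.~Li, {\em Tropical geometry, quantum affine
algebras, and scattering amplitudes}, J. Phys. A {\bf 57} (2024).

\bibitem{FZ2} S.~Fomin and A.~Zelevinsky, {\em Cluster algebras II: finite type
classification}, Invent. Math. {\bf 154} (2003), 63--121.

\bibitem{FZ4} S.~Fomin and A.~Zelevinsky, {\em Cluster algebras IV:
coefficients}, Compos. Math. {\bf 143} (2007), 112--164.

\bibitem{FR} E.~Frenkel and N.~Reshetikhin, {\em The $q$-characters of
representations of quantum affine algebras and deformations of
$\mathcal W$-algebras}, Contemp. Math. {\bf 248} (1999), 163--205.

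\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, {\em Factorial cluster
algebras}, Doc. Math. {\bf 18} (2013), 249--274.

\bibitem{GS} S.~Ginsburg and E.~H.~Spanier, {\em Semigroups, Presburger formulas,
and languages}, Pacific J. Math. {\bf 16} (1966), 285--296.

\bibitem{HKLP} I.~Habib, D.~Kus, J.-R.~Li and T.~Przezdziecki, {\em Newton
polytopes and prime modules of quantum affine algebras}, arXiv:2612.01476.

\bibitem{HL1} D.~Hernandez and B.~Leclerc, {\em Cluster algebras and quantum
affine algebras}, Duke Math. J. {\bf 154} (2010), 265--341.

\bibitem{HL2} D.~Hernandez and B.~Leclerc, {\em A cluster algebra approach to
$q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. {\bf 18}
(2016), 1113--1159.

\bibitem{K} M.~Kashiwara, {\em On level-zero representations of quantized affine
algebras}, Duke Math. J. {\bf 112} (2002), 117--175.

\bibitem{KK} M.~Kashiwara and M.~Kim, {\em Laurent phenomenon and simple modules
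of quiver Hecke algebras}, Compos. Math. {\bf 155} (2019), 2263--2295.

\bibitem{KKOP1} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, {\em Monoidal
categorification and quantum affine algebras}, Compos. Math. {\bf 156} (2020),
1039--1077.

\bibitem{KKOP2} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, {\em Monoidal
categorification and quantum affine algebras II}, Invent. Math. {\bf 236} (2024),
837--924.

\bibitem{LM} E.~Lapid and A.~M\'{\i}nguez, {\em Geometric conditions for
$\square$-irreducibility of certain representations of the general linear group
over a non-archimedean local field}, Adv. Math. {\bf 339} (2018), 113--190.

\bibitem{LP} K.-H.~Lee and E.~Park, {\em Imaginary elements and crystals for
quantum groups}, arXiv:2610.32040.

\bibitem{Li} L.~Lipshitz, {\em $D$-finite power series}, J. Algebra {\bf 122}
(1989), 353--373.

\bibitem{M} Yu.~Matiyasevich, Hilbert's Tenth Problem, MIT Press (1993).

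\bibitem{MY} E.~Mukhin and C.~A.~S.~Young, {\em Path description of type $B$
$q$-characters}, Adv. Math. {\bf 231} (2012), 1119--1150.

\bibitem{N} H.~Nakajima, {\em Quiver varieties and $t$-analogs of $q$-characters
of quantum affine algebras}, Ann. of Math. {\bf 160} (2004), 1057--1097.

\bibitem{Q} F.~Qin, {\em Triangular bases in quantum cluster algebras and
monoidal categorification conjectures}, Duke Math. J. {\bf 166} (2017),
2337--2442.

\bibitem{R} N.~Reading, {\em Universal geometric cluster algebras}, Math. Z.
{\bf 277} (2014), 499--547.

\bibitem{Sa} H.~Sakamoto, {\em Monoidal analog of cluster-tilting theory and
monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

\bibitem{SZ} P.~Sherman and A.~Zelevinsky, {\em Positivity and canonical bases in
rank 2 cluster algebras of finite and affine types}, Mosc. Math. J. {\bf 4}
(2004), 947--974.

\bibitem{WZ} H.~S.~Wilf and D.~Zeilberger, {\em An algorithmic proof theory for
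hypergeometric (ordinary and ``$q$'') multisum/integral identities}, Invent.
Math. {\bf 108} (1992), 575--633.

\end{thebibliography}

\end{document}
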